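\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}}
\def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dT{{\mathbb T}}
\def\cA{{\mathcal A}} \def\cB{{\mathcal B}}
\def\cG{{\mathcal G}} \def\cI{{\mathcal I}}
\def\wt{\widetilde} \def\wh{\widehat}
\def\f{\varphi} \def\e{\varepsilon}
\def\rank{{\rm rank\,}}

\keywords{Passive system, Kalman--Yakubovich--Popov inequality,
Darlington synthesis, parallel sum, spectral minimality}
\subjclass[2020]{Primary 47A48, 47A45, 47A64; Secondary 93B28, 94C05}

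\begin{document}
\title[The KYP inequality and Darlington synthesis]
{The Kalman--Yakubovich--Popov inequality and Darlington synthesis of
Schur class functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an operator-valued Schur class function $\Theta$ has a
passive realization which is strongly stable in both directions of
time, or equivalently that $\Theta$ is a block of a bi-inner function,
if and only if $I-\Theta^*\Theta$ and $I-\Theta\Theta^*$ admit right
and left spectral factorizations, respectively. This solves the
problem of Darlington synthesis without any assumption of
pseudocontinuation. For matrix-valued functions we obtain two sharp
refinements. First, apart from $\rank(I-\Theta^*\Theta)$ of them, the
eigenvalues of the loss operator can be placed below any nonsummable
decreasing sequence, whereas summable losses force a
pseudocontinuation. Second, there is a realization whose resolvent
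exists on any prescribed domain to which $\Theta$ extends
holomorphically. All these realizations are minimal. They are built
from solutions of the Kalman--Yakubovich--Popov inequality by parallel
addition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A \textit{linear discrete time-invariant system}
$\tau=\{T;\sH,\sM,\sN\}$ is given by the equations
\[
h_{k+1}=Ah_k+Bu_k,\qquad y_k=Ch_k+Du_k,\qquad k\ge0,
\]
where the states, inputs and outputs lie in separable Hilbert spaces
$\sH$, $\sM$, $\sN$, and
\[
T=\begin{pmatrix}A&B\\ C&D\end{pmatrix}:
\begin{pmatrix}\sH\\ \sM\end{pmatrix}\to
\begin{pmatrix}\sH\\ \sN\end{pmatrix}
\]
is bounded. The system is \textit{passive} if $T$ is a contraction and
\textit{conservative} if $T$ is unitary. It is \textit{controllable}
if the vectors $A^nBu$ span a dense subspace of $\sH$,
\textit{observable} if $\bigcap_n\ker CA^n=\{0\}$, and
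\textit{minimal} if it has both properties. We say that $\tau$ is a
\textit{realization} of its \textit{transfer function}
\[
\Theta(\lambda)=D+\lambda C(I-\lambda A)^{-1}B.
\]
The transfer functions of passive systems form the \textit{Schur
class} ${\bf S}(\sM,\sN)$ of contractive holomorphic functions in the
unit disk $\dD$. Each such function has a conservative realization and
a minimal passive one \cite{SF}, \cite{Arov}, \cite{AKP1}. The adjoint
system $\tau^*=\{T^*;\sH,\sN,\sM\}$ realizes
$\Theta^\sim(\lambda)=\Theta(\bar\lambda)^*$. We call $\tau$
\textit{stable} if $A^n\to0$ strongly, \textit{$*$-stable} if $\tau^*$
is stable, and \textit{bistable} if both hold, that is, if
$A\in C_{00}$.

One passes between passive realizations by means of the
\textit{Kalman--Yakubovich--Popov (KYP) inequality}
\begin{equation}\label{kyp}
L(X):=\begin{pmatrix}X&0\\0&I_\sM\end{pmatrix}
-T^*\begin{pmatrix}X&0\\0&I_\sN\end{pmatrix}T\ge0 .
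\end{equation}
Its infinite-dimensional theory is developed in \cite{AKP2},
\cite{AKP3}. For passive $\tau$, Arlinski\u{\i} \cite{Arl} studied the
solutions $0<X\le I$, showed that the least one satisfies a Riccati
equation, and gave conditions for uniqueness. A criterion for the
unitary similarity of all minimal passive realizations is due to Arov
and Nudelman \cite{AN}. In the absence of uniqueness, minimal passive
realizations of one function may differ in stability and in spectrum.
This raises two classical questions about the best possible choice.

The first is the problem of \textit{Darlington synthesis} \cite{Dar}.
Which functions $\Theta$ are blocks of a \textit{bi-inner} function,
that is, of a Schur class function
\begin{equation}\label{Xi}
\Xi=\begin{pmatrix}\Theta&\Xi_{12}\\ \Xi_{21}&\Xi_{22}\end{pmatrix}
\end{equation}
whose boundary values on the unit circle $\dT$ are unitary almost
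everywhere? An equivalent question is which functions have a bistable
passive realization \cite{Arov}. Call a matrix function $\Theta$
\textit{pseudocontinuable} if $b\Theta^*\in H^\infty$ for some scalar
inner function $b$. For extensions of finite size the answer is known.

\begin{theorem}[\cite{Arov0}, \cite{Dew}, \cite{DH}]\label{classical}
A matrix-valued Schur class function is a block of a bi-inner function
of finite size if and only if it is pseudocontinuable.
\end{theorem}

This leaves out functions as simple as $e^{\lambda-1}$. If the size of
$\Xi$ is not restricted, the evident necessary conditions are
\begin{align}
I-\Theta^*\Theta&=\f^*\f\quad\mbox{a.e. on $\dT$, for some }
\f\in H^\infty,\label{R}\\
I-\Theta\Theta^*&=\psi\psi^*\quad\mbox{a.e. on $\dT$, for some }
\psi\in H^\infty,\label{L}
\end{align}
where $\f$ and $\psi$ are operator-valued. Each of them alone has a
known meaning. A passive realization is \textit{optimal} if, for every
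input and zero initial state, its states have the least norm among all
passive realizations of the same function. A minimal passive system is
\textit{$(*)$-optimal} if its adjoint is optimal.

\begin{theorem}[\cite{Arov}, \cite{AKP1}, \cite{AKP2}]\label{onesided}
Every Schur class function has a minimal optimal realization and a
minimal $(*)$-optimal realization. The former is stable if and only if
\eqref{R} holds. The latter is $*$-stable if and only if \eqref{L}
holds.
\end{theorem}

In general these are two different systems, and neither is bistable.
Sufficient conditions for the existence of \eqref{Xi} in the
operator-valued case are given in \cite{DH}, \cite{Arov}. Arov's
criterion in \cite{Arov} concerns extensions with minimal losses and
requires a further condition besides \eqref{R} and \eqref{L}. For
scalar $\Theta$ with $\|\Theta\|_\infty<1$ one can obtain \eqref{Xi}
from Marshall's theorem \cite{Mar}, by writing $\Theta$ as a countable
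convex combination of inner functions. We know of no earlier proof
that \eqref{R} and \eqref{L} suffice.

The second question is that of \textit{spectral minimality}
\cite{Hel}, \cite{BB}, \cite{Fuh}. Throughout the paper $\Omega$ is a
connected open set with $\dD\subset\Omega\subset\dC$. We call $\tau$
\textit{regular on $\Omega$} if $I-\lambda A$ has a bounded inverse
for all $\lambda\in\Omega$. Then $\Theta$ extends holomorphically to
$\Omega$, and one asks for the converse. Without passivity, regular
realizations exist \cite{Mit}. The classical shift realizations are
spectrally minimal for pseudocontinuable functions, but their spectrum
may fill the disk even when $\Theta$ is entire; see \cite{Fuh}.

In this paper we prove the following results.
\begin{enumerate}
\item For arbitrary $\sM$ and $\sN$, conditions \eqref{R} and
\eqref{L} are necessary and sufficient for Darlington synthesis, and
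for the existence of a minimal bistable passive realization
(Theorem \ref{darl}).
\item Let $\Theta$ be a matrix function which satisfies \eqref{R},
\eqref{L} and is not pseudocontinuable. Put
$r=\rank(I-\Theta^*\Theta)$ and let
$\delta_1\ge\delta_2\ge\dots\ge0$. A bistable passive realization with
\[
s_{r+j}(I-T^*T)\le\delta_j,\qquad j\ge1,
\]
exists if and only if $\sum\delta_j=\infty$. It can be chosen minimal
(Theorem \ref{loss}).
\item A matrix function $\Theta$ has a minimal bistable passive
realization regular on $\Omega$ if and only if it satisfies \eqref{R},
\eqref{L} and extends holomorphically to $\Omega$. The same holds for
operator-valued functions with $\log(1-\|\Theta\|)\in L^1(\dT)$
(Theorem \ref{spec}).
\end{enumerate}

Our main tool is the \textit{parallel sum} of bounded nonnegative
operators \cite{AT},
\begin{equation}\label{par}
(P:Q)[h]=\inf\{P[h_1]+Q[h_2]:\ h_1+h_2=h\},\qquad P[h]:=(Ph,h),
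\end{equation}
together with the operator means built from it \cite{KA}. The idea of
taking a mean of two realizations is not new. It underlies Young's
balanced realization \cite{Young}, whose strong stability was proved
by Ober and Wu \cite{OW}. The geometric mean of the extreme solutions
of \eqref{kyp} gives the balanced passive realization; see
\cite{Staf}, \cite{AS}. This is the system which we show to be
bistable in Theorem \ref{darl}. The other two results need different
solutions. The threshold in (2), and the construction by almost
orthogonal perturbations, are analogous to Kuroda's form of the
Weyl--von Neumann theorem \cite{Kur}.

We use standard facts on contractions and outer functions from
\cite{SF}, and the following theorem. Recall that a completely
non-unitary contraction $A$ is of class $C_0$ if $b(A)=0$ for some
inner $b$, and that $C_0\subset C_{00}$.

\begin{theorem}[Takahashi and Uchiyama \cite{TU}]\label{TU}
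If $A\in C_{00}$ and $I-A^*A$ is of trace class, then $A\in C_0$.
\end{theorem}

For a contraction $T$ we put $D_T=(I-T^*T)^{1/2}$ and denote by
$\sD_T$ the closure of its range. The numbers
$s_j(K)=\inf\{\|K-K'\|:\rank K'<j\}$ are the eigenvalues of $K$ in
decreasing order when $K\ge0$ is compact. Normalized Lebesgue measure
on $\dT$ is denoted by $m$ and area measure by $dS$. Square summable
sequences indexed by $k\ge0$ are identified with $H^2$ functions.

\section{Optimal realizations and the minimal solution}

The results of this section are known \cite{Arov}, \cite{AKP1},
\cite{Arl}. We give short proofs in the form needed later.

Let $\tau$ be passive and write
$D_T=\begin{pmatrix}E&F\end{pmatrix}:\sH\oplus\sM\to\sD_T$. Adding the
output $w_k=Eh_k+Fu_k$ gives a system with isometric block operator
and transfer function $\binom{\Theta}{\f_\tau}$, where
\[
\f_\tau(\lambda)=F+\lambda E(I-\lambda A)^{-1}B.
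\]
Along every trajectory,
\begin{equation}\label{energy}
\|h_n\|^2+\sum_{k<n}\left(\|y_k\|^2+\|w_k\|^2\right)
=\|h_0\|^2+\sum_{k<n}\|u_k\|^2 .
\end{equation}
If $\tau$ is stable, then $h_n\to0$ for finitely supported inputs.
Hence the map $(h_0,u)\mapsto(y,w)$ is an isometry of
$\sH\oplus H^2(\sM)$ into $H^2(\sN\oplus\sD_T)$. In particular,
\begin{equation}\label{fac}
\f_\tau^*\f_\tau=I-\Theta^*\Theta\quad\mbox{a.e. if $\tau$ is stable.}
\end{equation}

\begin{proposition}\label{opt}
Let $\tau$ be a minimal optimal realization of $\Theta$. Then
$\f_\tau$ is outer. If \eqref{R} holds, then $\tau$ is stable. If in
addition $\dim\sM<\infty$, then $\rank D_T=\rank(I-\Theta^*\Theta)$
a.e. on $\dT$.
\end{proposition}
\begin{proof}
Let $\binom{\Theta}{\f}$ be any Schur class function. Take a
conservative realization of it and discard the second output. This
gives a passive realization of $\Theta$, whose states $h_n'$, with
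$h_0'=0$, satisfy \eqref{energy} with $w=\f u$. By optimality,
$\|h_n\|\le\|h_n'\|$.

If $\f$ satisfies \eqref{R}, then $h'_n\to0$, and so $h_n\to0$, for
finitely supported inputs. By controllability, $\tau$ is stable.

Now let $\f$ be the outer factor in the inner--outer factorization
$\f_\tau=\beta\f$. The inequality $\|h_1\|\le\|h_1'\|$ reads
$\|\f(0)u\|\le\|\beta(0)\f(0)u\|$. Since $\f(0)$ has dense range,
$\beta(0)$ is an isometry, and therefore $\beta$ is constant. By
controllability, the ranges of the Taylor coefficients of $\f_\tau$
span $\sD_T$. So $\beta$ is unitary and $\f_\tau$ is outer. The
boundary values of an outer function have dense range a.e., and the
last assertion follows from \eqref{fac}.
\end{proof}

Put $\wh X=X\oplus I_\sM$ and $\wt X=X\oplus I_\sN$, so that
$L(X)=\wh X-T^*\wt XT$. By a \textit{solution} for the passive system
$\tau$ we mean an injective operator $X$ with $0\le X\le I$ and
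$L(X)\ge0$. The solutions form a convex set containing $I$, and each
satisfies $0\le L(X)\le I$. A solution $X$ determines a contraction
$T_X$ by $T_X\wh X^{1/2}=\wt X^{1/2}T$. Its entries satisfy
\begin{equation}\label{inter}
A_XX^{1/2}=X^{1/2}A,\qquad B_X=X^{1/2}B,\qquad C_XX^{1/2}=C .
\end{equation}
Thus $\tau_X=\{T_X;\sH,\sM,\sN\}$ is a passive realization of the same
function. It is controllable if $\tau$ is, and
\begin{equation}\label{LX}
L(X)=\wh X^{1/2}D^2_{T_X}\wh X^{1/2}.
\end{equation}

\begin{proposition}\label{min}
A minimal passive system $\tau$ has a least solution $X_{\min}$, and
the system $\tau_{X_{\min}}$ is minimal and optimal.
\end{proposition}
\begin{proof}
Let $\dot\tau$ be a minimal optimal realization of the same function.
The map $\sum A^kBu_k\mapsto\sum\dot A^k\dot Bu_k$ extends to a
contraction $R$ with dense range, and $RA=\dot AR$, $RB=\dot B$,
$\dot CR=C$. It is injective because $\tau$ is observable. Hence
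$X_{\min}:=R^*R$ is a solution, and the polar decomposition of $R$
makes $\tau_{X_{\min}}$ unitarily similar to $\dot\tau$. Comparing
$\dot\tau$ with $\tau_X$ gives $X_{\min}\le X$ for every solution $X$.
\end{proof}

\section{Parallel sums and Darlington synthesis}

For $\e>0$ and a probability measure $\mu$ on $(0,\infty)$ define
\[
f_\e(t)=\frac{(1+\e)t}{t+\e},\qquad f_\mu(t)=\int f_\e(t)\,d\mu(\e),
\qquad 0\le t\le1 .
\]
The function $f_\mu$ is continuous, $f_\mu(0)=0$, and
$t\le f_\mu(t)\le1$. By monotone convergence, $t/f_\mu(t)\to0$ as
$t\to0$ if
\begin{equation}\label{mu}
\int\e^{-1}\,d\mu(\e)=\infty .
\end{equation}
The measure $d\mu=d\e/(\pi\sqrt\e\,(1+\e))$ satisfies \eqref{mu} and
gives $f_\mu(t)=\sqrt t$. The next lemma is the transformer inequality
for these means \cite{KA}.

\begin{lemma}\label{transf}
Let $Y_1$, $Y_2$ be nonnegative contractions in two Hilbert spaces,
and let $S$ map the first space into the second. If $S^*S\le MI$ and
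$S^*Y_2S\le MY_1$ for a constant $M$, then
$S^*f_\mu(Y_2)S\le Mf_\mu(Y_1)$.
\end{lemma}
\begin{proof}
We have $f_\e(Y)=(1+\e)\left((\e^{-1}Y):I\right)$. Each decomposition
$h=h_1+h_2$ gives a decomposition $Sh=Sh_1+Sh_2$, so \eqref{par}
yields the inequality for $f_\e$. It remains to integrate in $\e$.
\end{proof}

In particular, $f_\mu(Y)$ is a solution whenever $Y$ is: apply the
lemma to $S=T$, $Y_1=\wh Y$, $Y_2=\wt Y$, and use $f_\mu(1)=1$.

\begin{theorem}\label{mean}
Let $\tau$ be a minimal $*$-stable passive system, and let $Y$ be a
solution such that $\tau_Y$ is minimal and stable. Let $\mu$ satisfy
\eqref{mu} and put $X=f_\mu(Y)$. Then $\tau_X$ is minimal and
bistable. If $\tau$ and $\tau_Y$ are regular on $\Omega$, then so is
$\tau_X$.
\end{theorem}
\begin{proof}
Let $k(t)=(t/f_\mu(t))^{1/2}$, $k(0)=0$, and $Z=k(Y)$. The function
$k$ is continuous. The operator $Z$ is selfadjoint and injective, and
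$ZX^{1/2}=Y^{1/2}$. By \eqref{inter},
\[
ZA_X=A_YZ,\qquad C_X=C_YZ .
\]
Hence $C_XA_X^n=C_YA_Y^nZ$, and $\tau_X$ is observable. It is also
controllable.

Suppose that $\{x_n\}$ is bounded and $Y^{1/2}x_n\to0$. Then
$g(Y)x_n\to0$ for every $g\in C[0,1]$ with $g(0)=0$, because $g$ is a
uniform limit of polynomials without constant term.

Apply this to $x_n=A^nh$, for which
$Y^{1/2}x_n=A_Y^nY^{1/2}h\to0$. With $g=f_\mu^{1/2}$ we get
\[
A_X^nX^{1/2}h=X^{1/2}x_n\to0 .
\]
Apply it next to $x_n=A_Y^{*n}h$, for which
$Y^{1/2}x_n=A^{*n}Y^{1/2}h\to0$. With $g=k$ we get
\[
A_X^{*n}Zh=Zx_n\to0 .
\]
Since $A_X$ is a contraction and $X^{1/2}$, $Z$ have dense ranges,
$\tau_X$ is bistable.

Finally, let $S=(I-\lambda A)^{-1}$ and $S_Y=(I-\lambda A_Y)^{-1}$ be
bounded. Then $Y^{1/2}S=S_YY^{1/2}$, and Lemma \ref{transf} gives
$S^*XS\le MX$ for some $M$. So $X^{1/2}S=S_XX^{1/2}$ with a bounded
$S_X$. By \eqref{inter}, $S_X$ is a two-sided inverse of
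$I-\lambda A_X$.
\end{proof}

\begin{theorem}\label{darl}
For $\Theta\in{\bf S}(\sM,\sN)$ the following are equivalent:
\begin{enumerate}
\item $\Theta$ satisfies \eqref{R} and \eqref{L};
\item $\Theta$ has a minimal bistable passive realization;
\item $\Theta$ has a bistable passive realization;
\item $\Theta$ is a block of a bi-inner function.
\end{enumerate}
In this case, if $\tau$ is the minimal $(*)$-optimal realization, then
$X=X_{\min}^{1/2}$ is a solution and $\tau_X$ is minimal and bistable.
\end{theorem}
\begin{proof}
Assume (1) and let $\tau$ be minimal and $(*)$-optimal. Condition
\eqref{L} for $\Theta$ is condition \eqref{R} for $\Theta^\sim$. By
Propositions \ref{opt} and \ref{min}, $\tau$ is $*$-stable and
$\tau_{X_{\min}}$ is minimal and stable. Theorem \ref{mean} with
$f_\mu(t)=\sqrt t$ gives (2) and the last assertion. Clearly (2)
implies (3).

Let $\tau$ be passive and bistable. The unitary operator
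\[
\begin{pmatrix}T&D_{T^*}\\ D_T&-T^*\end{pmatrix}:
\sH\oplus\sM\oplus\sD_{T^*}\to\sH\oplus\sN\oplus\sD_T
\]
defines a conservative system with input space $\sM\oplus\sD_{T^*}$,
output space $\sN\oplus\sD_T$ and the same state operator $A$. Its
transfer function $\Xi$ has the form \eqref{Xi}. By \eqref{fac},
applied to this system and to its adjoint, $\Xi$ is bi-inner. This is
(4). Finally, (4) implies (1) with $\f=\Xi_{21}$ and $\psi=\Xi_{12}$.
\end{proof}

\section{The losses of a bistable system}

In this section $\sM$ and $\sN$ are finite-dimensional and $\Theta$
satisfies \eqref{R} and \eqref{L}. By Proposition \ref{opt}, the
numbers
\[
r=\rank(I-\Theta^*\Theta),\qquad r_*=\rank(I-\Theta\Theta^*)
\]
are constant a.e. on $\dT$. The \textit{loss operator}
$D_T^2=I-T^*T$ measures the energy dissipated in one step. By
\eqref{fac}, its rank is at least $r$ for every stable passive
realization.

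Let $n(s,K)$ be the dimension of the spectral subspace of $K\ge0$
corresponding to $(s,\infty)$. The polar decomposition of a
contraction $T$ gives
\begin{equation}\label{count}
n(s,D_T^2)+\dim\ker T^*=n(s,D_{T^*}^2)+\dim\ker T,\qquad 0\le s<1 .
\end{equation}

\begin{proposition}\label{constr}
Let $\tau$ be the minimal $(*)$-optimal realization of $\Theta$. Let
$1>\delta_1\ge\delta_2\ge\dots$, $\delta_j\to0$, and
$\sum\delta_j=\infty$. Then $\rank D_T<\infty$, and there is a
solution $X$ such that $\tau_X$ is minimal and bistable and
\begin{equation}\label{pert}
s_j\left(D^2_{T_X}-D_T^2\right)\le\delta_j,\qquad j\ge1 .
\end{equation}
\end{proposition}
\begin{proof}
Put $Y=X_{\min}$. By Proposition \ref{opt} and \eqref{LX},
$\rank D_{T^*}=r_*$ and $\rank L(Y)=r$. If $T\binom h0=0$, then $h=0$
by observability, so $\dim\ker T\le\dim\sM$. Now \eqref{count} with
$s=0$ shows that $\rank D_T<\infty$. Direct calculation gives
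\begin{align*}
\wt YT-T\wh Y&=D^2_{T^*}\wt YT-TL(Y),\\
f_\e(\wt Y)T-Tf_\e(\wh Y)
&=\e(1+\e)(\wt Y+\e)^{-1}(\wt YT-T\wh Y)(\wh Y+\e)^{-1},\\
L(f_\e(Y))&=D_T^2f_\e(\wh Y)
-T^*\left(f_\e(\wt Y)T-Tf_\e(\wh Y)\right).
\end{align*}
Therefore $L(I)$ and all the operators $L(f_\e(Y))$ have rank at most
$d:=\rank D_T+r+r_*+1$.

Define
\[
\gamma_k=\tfrac14\delta_{d(k+2)},\qquad
p_k=\prod_{j=1}^k(1-\gamma_j),\qquad c_k=\gamma_kp_{k-1},
\qquad p_0=1 .
\]
The sequence $\{\gamma_k\}$ is nonincreasing, tends to $0$, and has
infinite sum. Hence $p_k\to0$ and $\sum c_k=1$. We shall choose
numbers $0<\e_k\le c_k$ one after another. Put $Y_k=f_{\e_k}(Y)$ and
\[
X_k=\sum_{j=1}^kc_jY_j+p_kI,\qquad S_k=\wh X_k^{-1/2},\qquad
K_k=S_kL(X_k)S_k .
\]
Each $X_k$ is a convex combination of solutions, and $X_k\ge p_kI$.
Since $L$ is affine, $\rank K_k\le d(k+1)$. Also $K_0=D_T^2$.

Suppose that $\e_1,\dots,\e_{k-1}$ are fixed. We have
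$X_k=X_{k-1}+c_k(Y_k-I)$, and so
\begin{gather*}
K_k-K_{k-1}=\left(S_kL(X_{k-1})S_k-S_{k-1}L(X_{k-1})S_{k-1}\right)
+N_k,\\
N_k:=c_kS_k\left(L(Y_k)-L(I)\right)S_k .
\end{gather*}
The operator $N_k$ is selfadjoint and of finite rank, and
$\|N_k\|\le c_k/p_k\le\frac43\gamma_k$.

Let $\e_k\to0$. Since $Y$ is injective, $Y_k\to I$ strongly. Hence
$S_k\to S_{k-1}$ and $N_k\to0$ strongly. The difference in parentheses
tends to $0$ in norm, because $L(X_{k-1})$ has finite rank. Define
inductively $N_k'=Q_kN_kQ_k$, where $Q_k$ is the orthogonal projection
onto the orthogonal complement of the ranges of
$N_1',\dots,N_{k-1}'$. As $I-Q_k$ is a fixed operator of finite rank,
\[
\|N_k-N_k'\|\le2\|N_k(I-Q_k)\|\to0 .
\]
We can therefore fix $\e_k\le c_k$ so that
\[
\|K_k-K_{k-1}-N_k'\|\le2^{-k}\gamma_k .
\]

The operators $N'_k$ are selfadjoint and have mutually orthogonal
ranges. So for $l>n$,
\[
\|K_l-K_n\|\le\max_{n<k\le l}\|N_k'\|+\sum_{k>n}2^{-k}\gamma_k
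\le3\gamma_{n+1}\le\delta_{d(n+3)} .
\]
Thus $K_n$ converges in norm to an operator $K$ with
$\|K-K_n\|\le\delta_{d(n+3)}$. If $j\le3d$, the case $n=0$ gives
$s_j(K-K_0)\le\delta_j$. If $d(n+2)<j\le d(n+3)$ with $n\ge1$, the
same inequality follows from $\rank(K_n-K_0)\le d(n+2)$.

The operators $X_k$ converge in norm to $X=\sum c_kY_k=f_\mu(Y)$,
where $\mu$ places the mass $c_k$ at $\e_k$. Since $c_k/\e_k\ge1$, this
measure satisfies \eqref{mu}. By Theorem \ref{mean}, $\tau_X$ is
minimal and bistable. Passing to the limit in
$\wh X_k^{1/2}K_k\wh X_k^{1/2}=L(X_k)$ and comparing with \eqref{LX},
we obtain $K=D^2_{T_X}$. This proves \eqref{pert}.
\end{proof}

\begin{lemma}\label{C0}
Let $\tau$ be a passive realization of a matrix function $\Theta$. If
$A\in C_0$, then $\Theta$ is pseudocontinuable. The converse holds if
$\tau$ is minimal.
\end{lemma}
\begin{proof}
The operator $C$ vanishes on the unitary part of $A$. So in both cases
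$A$ is completely non-unitary. For an inner function $b$ and $n\ge0$,
the Fourier coefficient of $\bar b\Theta$ with index $n+1$ equals
\[
\sum_{k\ge0}\overline{\hat b(k)}\,CA^{n+k}B=CA^nb^\sim(A)B .
\]
All these coefficients vanish if and only if $b\Theta^*\in H^\infty$.
For a minimal system they vanish if and only if $b^\sim(A)=0$.
\end{proof}

\begin{theorem}\label{loss}
Let a matrix function $\Theta\in{\bf S}(\sM,\sN)$ satisfy \eqref{R}
and \eqref{L}, and let $\delta_1\ge\delta_2\ge\dots\ge0$. The
following are equivalent:
\begin{enumerate}
\item $\Theta$ has a minimal bistable passive realization such that
\begin{equation}\label{bound}
s_{r+j}(I-T^*T)\le\delta_j,\qquad j\ge1;
\end{equation}
\item $\Theta$ has a bistable passive realization satisfying
\eqref{bound};
\item either $\sum\delta_j=\infty$, or $\Theta$ is pseudocontinuable.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume (2) and $\sum\delta_j<\infty$. Then
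$D_T^2$ is of trace class, and so is $I-A^*A=C^*C+E^*E$. By Theorem
\ref{TU} and Lemma \ref{C0}, $\Theta$ is pseudocontinuable. This gives
(3).

If $\Theta$ is pseudocontinuable, its minimal optimal realization is
bistable by Lemma \ref{C0} and has $\rank D_T=r$. So (1) holds.

Let $\sum\delta_j=\infty$. Replace $\delta_j$ by
$\min\{\delta_j,1/(j+1)\}$. The sum is still infinite, by Cauchy's
condensation test. Take $\tau$ and $X$ from Proposition \ref{constr}.
By \eqref{pert},
\[
n(\delta_j,D^2_{T_X})\le\rank D_T+j-1 .
\]
The identity $T_X\wh X^{1/2}=\wt X^{1/2}T$ shows that $\wh X^{1/2}$
maps $\ker T$ into $\ker T_X$, and that $\wt X^{1/2}$ maps
$\ker T_X^*$ into $\ker T^*$. Both maps are injective. Using
\eqref{count} first for $T_X$ and then for $T$, we get
\[
n(\delta_j,D^2_{T_X^*})\le\rank D_T+j-1-\dim\ker T+\dim\ker T^*
=r_*+j-1 .
\]
Thus $s_{r_*+j}(I-T_XT_X^*)\le\delta_j$. Apply this to $\Theta^\sim$
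in place of $\Theta$ and pass to the adjoint system. The result is
(1).
\end{proof}

\begin{remark}
With $\delta_j=1/j$ we obtain a minimal bistable passive realization
whose loss operator lies in every Schatten class $\mathfrak S_p$,
$p>1$. For $p=1$ this is possible only in the situation of Theorem
\ref{classical}, where the losses can be taken of finite rank.
\end{remark}

\section{Analytic continuation of the outputs}

In this section and the next we assume that $\Theta$ extends
holomorphically to $\Omega$, and that
\begin{equation}\label{S}
\left\{\begin{array}{l}
\mbox{either $\dim\sM,\ \dim\sN<\infty$ and \eqref{R}, \eqref{L}
hold,}\\[2pt]
\mbox{or }\ \int_\dT\log(1-\|\Theta(\zeta)\|)\,dm(\zeta)>-\infty .
\end{array}\right.
\end{equation}
In the second case \eqref{R} and \eqref{L} hold as well
\cite[Proposition V.7.1]{SF}. Put
$\Omega_e=\{\lambda\in\Omega:|\lambda|>1\}$.

We use two elementary facts about holomorphic functions on $\Omega$
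with values in a Hilbert space.
\begin{enumerate}
\item[(a)] If the functions $\log^+\|g\|$, with $g$ in some family,
have a common locally integrable majorant, then the family is locally
bounded. This follows from the subharmonicity of $\log^+\|g\|$.
\item[(b)] If $\Phi$ is an operator function in $\dD$ and $\Phi x$
extends to $\Omega$ for each vector $x$, then $\Phi$ extends to
$\Omega$. This follows from the closed graph theorem.
\end{enumerate}

For a vector function $f\in L^2(\dT)$ write $f=f_++f_-$, where
$f_+\in H^2$ and $f_-\perp H^2$. We regard $f_+$ as a function in
$\dD$ and $f_-$ as a function in $|\lambda|>1$. Let $\cA$ be the class
of those $f$ for which $f_+$ extends holomorphically to $\Omega$.

\begin{lemma}\label{module}
Let $f\in\cA$ and let $\Phi\in H^\infty$ be an operator function
acting between appropriate spaces. Then $\Phi^*f\in\cA$. If $\Phi$
extends holomorphically to $\Omega$, then $\Phi f\in\cA$.
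\end{lemma}
\begin{proof}
For $|\lambda|<1$ we have
\begin{align}
(\Phi^*f)_+(\lambda)&=\int_\dT\Phi(\zeta)^*\,
\frac{\zeta f_+(\zeta)-\lambda f_+(\lambda)}{\zeta-\lambda}\,dm(\zeta),
\label{toep}\\
(\Phi f)_+(\lambda)&=\Phi(\lambda)f_+(\lambda)+\int_\dT
\frac{\Phi(\zeta)-\Phi(\lambda)}{\zeta-\lambda}\,
\zeta f_-(\zeta)\,dm(\zeta).\notag
\end{align}
Under the respective assumptions the integrands are holomorphic in
$\lambda\in\Omega$. For $\lambda$ in a compact subset of $\Omega$ they
are bounded by a multiple of $1+\|f_+(\zeta)\|+\|f_-(\zeta)\|$, by
Cauchy's estimates when $\zeta$ is near that set, and directly
otherwise.
\end{proof}

\begin{lemma}\label{divide}
Let $\f$ be an outer function with $\f^*\f=I-\Theta^*\Theta$ a.e. If
$f\in L^2$ and $\f^*f\in\cA$, then $f\in\cA$.
\end{lemma}
\begin{proof}
By Lemma \ref{module}, the set
$\cI=\{a\in H^\infty:\bar af\in\cA\}$ of scalar functions is an ideal.
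If $\f\varrho=aI$ for some operator function $\varrho\in H^\infty$,
then $\bar af=\varrho^*\f^*f$, and so $a\in\cI$. We first show that
the elements of $\cI$ have no common inner factor.

In the first case of \eqref{S}, $\f$ is a matrix with $r$ rows, and we
may assume $r\ge1$. By Cramer's rule, $\cI$ contains all its minors of
order $r$. Suppose that an inner function $b$ divides them. Choose
polynomial matrices $\varrho_k$ with $\f\varrho_k\to I$ in $H^2$. By
the Cauchy--Binet formula, $b$ divides $D_k=\det(\f\varrho_k)$, so
$|D_k(0)|\le|b(0)|\,\|D_k\|_{H^{2/r}}$. Since $D_k\to1$ in $H^{2/r}$,
we get $|b(0)|=1$, and $b$ is constant.

In the second case let $\omega$ be a scalar outer function with
$|\omega|^2=1-\|\Theta\|^2$. The map $\f u\mapsto\omega u$, $u\in H^2$,
is a densely defined contraction which commutes with the shift. Hence
it is multiplication by some $\varrho\in H^\infty$. From
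$\f\varrho\f=\omega\f$ we get $\f\varrho=\omega I$, so
$\omega\in\cI$.

By Beurling's theorem there are $a_k\in\cI$ with $a_k\to1$ in $H^2$.
The functions $f_k=\bar a_kf$ belong to $\cA$ and tend to $f$ in
$L^1$. So $(f_k)_+\to f_+$ in $\dD$. Moreover, $(f_k)_+$ in $\dD$ and
$(f_k)_-$ in $|\lambda|>1$ are bounded by $c/\big||\lambda|-1\big|$,
with $c$ independent of $k$.

For $g\in\cA$ put $e[g]=g_++g_-$ on $\Omega_e$, and for
$a\in H^\infty$ put $a_*(\lambda)=\overline{a(1/\bar\lambda)}$.
Evaluating \eqref{toep} at points of $\Omega_e$ gives
$e[\bar ag]=a_*e[g]$. Fix a nonzero $a\in\cI$. Then
\[
a_*\,e[f_k]=(a_k)_*\,e[\bar af]\quad\mbox{on }\Omega_e .
\]
It follows that, for each compact set $K\subset\Omega$,
\[
\|(f_k)_+(\lambda)\|\le c_K(|\lambda|-1)^{-2}
\left(1+|a_*(\lambda)|^{-1}\right),\qquad\lambda\in K\cap\Omega_e .
\]
By Jensen's inequality, $\log^+|a_*|^{-1}$ is area integrable over
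bounded subsets of $\{|\lambda|>1\}$. So by (a) the functions
$(f_k)_+$ are locally bounded in $\Omega$. By Vitali's theorem they
converge to an extension of $f_+$.
\end{proof}

Let $\tau$ be a minimal passive realization of $\Theta$ and let
$Y=X_{\min}$. Write
\[
D_{T_Y}\wh Y^{1/2}=\begin{pmatrix}E_0&F_0\end{pmatrix},\qquad
G_\tau(\lambda)=\begin{pmatrix}C\\E_0\end{pmatrix}(I-\lambda A)^{-1}.
\]
Then $G_\tau h$ is the pair of outputs $(y,w)$ of $\tau_Y$ for the
initial state $Y^{1/2}h$ and zero input. The system $\tau_Y$ is
stable, so the isometry described after \eqref{energy} gives
\begin{equation}\label{G}
\|G_\tau h\|^2_{H^2}=Y[h],\qquad
G_\tau h\perp\begin{pmatrix}\Theta\\ \f\end{pmatrix}H^2(\sM),
\qquad\f:=\f_{\tau_Y}.
\end{equation}

\begin{proposition}\label{cont}
If $\tau$ is the minimal $(*)$-optimal realization of $\Theta$, then
$G_\tau$ extends holomorphically to $\Omega$.
\end{proposition}
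\begin{proof}
By Proposition \ref{opt} and \eqref{fac}, Lemma \ref{divide} applies
to $\f=\f_{\tau_Y}$. For $u\in\sM$ we have
$\f^*\f u=u-\Theta^*\Theta u\in\cA$ by Lemma \ref{module}. Hence
$\f u\in\cA$, and $\f$ extends to $\Omega$ by (b). The same argument,
applied to the optimal realization $\tau^*$ of $\Theta^\sim$ and to
the complex conjugate domain, shows that $\psi=(\f_{\tau^*})^\sim$
extends to $\Omega$.

The function $U=\begin{pmatrix}\Theta&\psi\end{pmatrix}$ is the
transfer function of the system with co-isometric block operator
$\begin{pmatrix}T&D_{T^*}\end{pmatrix}$. Let $\cB$ be the input
operator of this system, so that $AA^*+\cB\cB^*=I$. Fix $h\in\sH$ and
write $G_\tau h=(y,w)$. Since $\tau$ is $*$-stable,
\[
h=\sum_{n\ge0}A^n\cB\cB^*A^{*n}h,\qquad
v(\zeta):=\sum_{n\ge0}\zeta^{-n-1}\cB^*A^{*n}h\in L^2 .
\]
For $k\ge0$ the $k$-th Fourier coefficient of $Uv$ equals
$\sum_nCA^{k+n}\cB\cB^*A^{*n}h=CA^kh$. So $y=(Uv)_+$. Since $v_+=0$,
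Lemma \ref{module} gives $y\in\cA$.

By \eqref{G}, $(\Theta^*y+\f^*w)_+=0$. Hence $\f^*w\in\cA$, and
$w\in\cA$ by Lemma \ref{divide}. It remains to use (b).
\end{proof}

\section{The spectrum of the state operator}

\begin{proposition}\label{reg}
Let $\tau$ be a minimal passive realization of $\Theta$ such that
$G=G_\tau$ extends holomorphically to $\Omega$. Then there is a
solution $X$ for which $\tau_X$ is minimal, stable and regular on
$\Omega$.
\end{proposition}
\begin{proof}
We first build a norm in which the resolvent exists, and then replace
it by an equivalent norm given by a solution.

Choose a continuous function $\rho>0$ on $\Omega$ such that
\[
\int_\Omega\left(1+|\lambda|^2\|G(\lambda)\|^2\right)\rho\,dS\le1 .
\]
Let $\cG$ be the space of holomorphic functions
$g:\Omega\to\sN\oplus\sD_{T_Y}$ with finite norm
\[
\|g\|^2_\cG=2\|g\|^2_{H^2}
+\int_{\Omega_e}\|g(\lambda)\|^2(|\lambda|^2-1)\rho(\lambda)\,dS .
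\]
By the $H^2$ estimate in $\dD$ and the mean value inequality in
$\Omega_e$, on each compact set $K\subset\Omega$ we have
$\|g(\lambda)\|\le c_K\big||\lambda|-1\big|^{-2}\|g\|_\cG$. By (a),
the unit ball of $\cG$ is locally bounded in $\Omega$. In particular,
$\cG$ is a Hilbert space.

Put $(Vg)(\lambda)=(g(\lambda)-g(0))/\lambda$. For $|\lambda|>1$ the
Cauchy--Schwarz inequality gives
\[
(|\lambda|^2-1)\|(Vg)(\lambda)\|^2
\le(|\lambda|^2-1)\|g(\lambda)\|^2+\|g(0)\|^2 .
\]
Since $\|Vg\|_{H^2}^2=\|g\|_{H^2}^2-\|g(0)\|^2$, it follows that
\begin{equation}\label{lyap}
\|Vg\|^2_\cG\le\|g\|^2_\cG-\|g(0)\|^2 .
\end{equation}
For $z\in\Omega$ the inverse of $I-zV$ is
\[
g\mapsto\frac{\lambda g(\lambda)-zg(z)}{\lambda-z}.
\]
This operator is bounded in $\cG$. Indeed, for $\lambda$ near $z$ the
right-hand side is at most $c\|g\|_\cG$, by local boundedness and
Cauchy's estimates. Elsewhere it is at most
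$c\|g(\lambda)\|+c\|g\|_\cG/|\lambda-z|$.

Define an operator $P$ in $\sH$ by $P[h]=\|Gh\|^2_\cG$. By \eqref{G},
$2Y\le P\le3I$. Since $GAh=VGh$, inequality \eqref{lyap} gives
\begin{equation}\label{P}
P[Ah]\le P[h]-\|E_0h\|^2 .
\end{equation}
Put $\Delta=I-Y$ and
\[
X=Y+\left(\tfrac12\Delta\right):P .
\]
Then $Y\le X\le I$. We check that $L(X)\ge0$. By \eqref{LX},
\begin{equation}\label{Y}
Y[Ah+Bu]-Y[h]=\|u\|^2-\|Ch+Du\|^2-\|E_0h+F_0u\|^2 .
\end{equation}
Subtracting this from the passivity inequality for $\tau$, we get
\[
\Delta[Ah+Bu]\le\Delta[h]+\|E_0h+F_0u\|^2 .
\]
Let $h=h_1+h_2$, $w=E_0h+F_0u$, and $q=\frac12\Delta[h_1]+P[h_2]$. The
last inequality, applied to $h_1$, and \eqref{P} yield
\[
\tfrac12\Delta[Ah_1+Bu]+P[Ah_2]
\le q+\tfrac12\|w-E_0h_2\|^2-\|E_0h_2\|^2\le q+\|w\|^2 .
\]
Take the infimum over all decompositions of $h$, use \eqref{par}, and
add \eqref{Y}. This gives $L(X)\ge0$, so $X$ is a solution.

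The forms $X$ and $P$ are equivalent. On the one hand,
$X\le Y+P\le2P$. On the other hand, for $h=h_1+h_2$,
\begin{gather*}
\|h_1\|^2=\Delta[h_1]+Y[h_1]\le2q+2Y[h]+2Y[h_2]\le3q+2Y[h],\\
P[h]\le6\|h_1\|^2+2P[h_2]\le20q+12Y[h],
\end{gather*}
whence $P\le20X$. Consequently $X^{1/2}h\mapsto Gh$ extends to an
isomorphism $J$ of $\sH$ onto a closed subspace $\cG_0\subset\cG$, and
$JA_X=VJ$. The subspace $\cG_0$ is invariant under $(I-zV)^{-1}$ for
small $z$. By analytic continuation it is invariant for all $z$ in the
connected set $\Omega$. Thus $\tau_X$ is regular on $\Omega$.

Let $Z$ be the contraction with $ZX^{1/2}=Y^{1/2}$. Then
$C_XA_X^n=C_YA_Y^nZ$. By \eqref{G}, $\|Zx\|=\|Jx\|_{H^2}$, so $Z$ is
injective. Since $\tau_Y$ is observable, so is $\tau_X$. Hence
$\tau_X$ is minimal.

It remains to show that $P[A^nh]\to0$. We have
$\|GA^nh\|_{H^2}\to0$, and in particular $G(0)A^nh\to0$. For fixed
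$\lambda\in\Omega_e$ the vectors $x_n=G(\lambda)A^nh$ satisfy
\[
x_{n+1}=\lambda^{-1}\left(x_n-G(0)A^nh\right),
\]
so $x_n\to0$. As $\|x_n\|\le\|G(\lambda)\|\,\|h\|$, dominated
convergence finishes the proof.
\end{proof}

\begin{theorem}\label{spec}
Let $\Theta\in{\bf S}(\sM,\sN)$ satisfy \eqref{S}. The following are
equivalent:
\begin{enumerate}
\item $\Theta$ extends holomorphically to $\Omega$;
\item $\Theta$ has a minimal bistable passive realization regular on
$\Omega$;
\item $\Theta$ is a block of a bi-inner function which extends
holomorphically to $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
The construction in the proof of Theorem \ref{darl} shows that (2)
implies (3). Clearly (3) implies (1).

Assume (1). Apply Propositions \ref{cont} and \ref{reg} to
$\Theta^\sim$ and the complex conjugate domain, and pass to the
adjoint system. This gives a minimal $*$-stable passive realization
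$\tau$ of $\Theta$ which is regular on $\Omega$. For this system
$G_\tau$ extends to $\Omega$ by its definition. Proposition \ref{reg}
provides a solution $X$ such that $\tau_X$ is minimal, stable and
regular on $\Omega$. By Theorem \ref{mean}, the system
$\tau_{X^{1/2}}$ has all the properties in (2).
\end{proof}

\begin{corollary}
Let $\Theta\in{\bf S}(\sM,\sN)$ satisfy \eqref{S}.
\begin{enumerate}
\item If the Taylor series of $\Theta$ has radius of convergence $R$,
then there is a minimal bistable passive realization whose state
operator has spectral radius $1/R$.
\item If $\Theta$ is meromorphic in $\dC$, then there is a minimal
bistable passive realization for which $\sigma(A)\setminus\{0\}$
consists exactly of the reciprocals of the poles of $\Theta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take for $\Omega$ the disk of radius $R$, or the complement of the set
of poles. The reverse inequality and the reverse inclusion hold for
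every realization.
\end{proof}

\section{Scalar functions and examples}

For a scalar function, \eqref{R} and \eqref{L} both say that $\Theta$
is inner or that
\begin{equation}\label{szego}
\int_\dT\log(1-|\Theta|)\,dm>-\infty .
\end{equation}

\begin{corollary}
Let $\Theta$ be a scalar Schur class function.
\begin{enumerate}
\item If $\Theta$ is pseudocontinuable, then all its minimal passive
realizations are bistable.
\item If $\Theta$ is not pseudocontinuable and \eqref{szego} holds,
then it has a minimal bistable passive realization, but neither the
minimal optimal nor the minimal $(*)$-optimal realization is bistable.
\item In the remaining case no passive realization is stable or
$*$-stable.
\end{enumerate}
\end{corollary}
\begin{proof}
Statement (1) follows from Lemma \ref{C0}. Statement (2) follows from
Theorem \ref{darl}, and from Proposition \ref{opt} and Theorem
\ref{loss} applied to $\Theta$ and $\Theta^\sim$. Statement (3)
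follows from \eqref{fac}, since inner functions are pseudocontinuable.
\end{proof}

For scalar functions the problem of spectral minimality can be settled
without assuming \eqref{szego}.

\begin{corollary}
Let a scalar Schur class function $\Theta$ extend holomorphically to
$\Omega$. It has a minimal passive realization regular on $\Omega$ if
and only if \eqref{szego} holds or $|\Theta|=1$ on $\Omega\cap\dT$.
\end{corollary}
\begin{proof}
Let $\tau$ be passive and regular on $\Omega$, and let
$\zeta\in\Omega\cap\dT$. The operator $T$ maps the vector
$(\zeta x,1)$, where $x=(I-\zeta A)^{-1}B$, to $(x,\Theta(\zeta))$.
Hence $1-|\Theta(\zeta)|^2=\|\f_\tau(\zeta)\|^2$. If this number is
positive, then $\f_\tau\not\equiv0$, and \eqref{szego} follows from
$\|\f_\tau\|^2\le1-|\Theta|^2$ a.e.

Conversely, under \eqref{szego} we apply Theorem \ref{spec}. Let
$|\Theta|=1$ on $\Omega\cap\dT$, with $\Theta$ nonconstant. Every
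component of $\Omega_e$ adjoins an arc of $\Omega\cap\dT$. So
$\Theta(\lambda)\overline{\Theta(1/\bar\lambda)}=1$ on $\Omega_e$. By
the description of the spectrum in terms of the characteristic
function \cite[Theorem VI.4.1]{SF}, the conservative realization with
completely non-unitary state operator is regular on $\Omega$. Restrict
it to the controllable subspace and then factor out the unobservable
subspace. Both steps preserve passivity and, since $\Omega$ is
connected, regularity on $\Omega$.
\end{proof}

\begin{example}
The function $\Theta(\lambda)=e^{\lambda-1}$ satisfies \eqref{szego}.
It is not pseudocontinuable, for otherwise $e^{1/\lambda}$ would be a
quotient of two $H^\infty$ functions. By Theorem \ref{spec} it has a
minimal passive realization with quasinilpotent state operator, and it
is a block of an entire bi-inner function. By Theorem \ref{loss} it
has a minimal bistable passive realization with
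\[
s_{1+j}(I-T^*T)\le\frac1{j\log(j+1)},\qquad j\ge1,
\]
but none with $s_{1+j}(I-T^*T)\le 1/(j\log^2(j+1))$ for all $j$. No
single realization has both a quasinilpotent state operator and
compact losses, because an operator on an infinite-dimensional space
which is isometric modulo compact operators has spectral radius at
least $1$.
\end{example}

\begin{example}
Let $a(\lambda)=\frac12e^{\lambda-1}$, let $c$ be the outer function
with $|a|^2+|c|^2=1$ on $\dT$, and let $\Theta=\binom ac$. Then
$\Theta$ is holomorphic in a neighborhood of the closed disk and
satisfies \eqref{R} with $\f=0$. Suppose that \eqref{L} holds. By
Proposition \ref{opt} applied to $\Theta^\sim$, the function $\psi$
can be taken to be a single column. Then
$\begin{pmatrix}\Theta&\psi\end{pmatrix}$ is a bi-inner $2\times2$
matrix function, and $a$ is pseudocontinuable by Theorem
\ref{classical}, a contradiction. So $\Theta$ has no $*$-stable
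passive realization, and every passive realization has spectral radius
$1$. Thus \eqref{R} does not imply \eqref{L}, and hypothesis \eqref{S}
cannot be omitted from Theorem \ref{spec}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AT} W.N.~Anderson and G.E.~Trapp, \textit{Shorted operators
II}, SIAM J. Appl. Math. 28 (1975), 60--71.

\bibitem{Arl} Yu.~Arlinski\u{\i}, \textit{The
Kalman--Yakubovich--Popov inequality for passive discrete
time-invariant systems}, Oper. Matrices 2 (2008), 15--51;
arXiv:0705.0653.

\bibitem{Arov0} D.Z.~Arov, \textit{Darlington realization of
matrix-valued functions}, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973),
1299--1331.

\bibitem{Arov} D.Z.~Arov, \textit{Stable dissipative linear stationary
dynamical scattering systems}, J. Operator Theory 2 (1979), 95--126;
English translation in Oper. Theory Adv. Appl. 134 (2002), 99--136.

\bibitem{AKP1} D.Z.~Arov, M.A.~Kaashoek and D.R.~Pik, \textit{Minimal
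and optimal linear discrete time-invariant dissipative scattering
systems}, Integral Equations Operator Theory 29 (1997), 127--154.

\bibitem{AKP2} D.Z.~Arov, M.A.~Kaashoek and D.R.~Pik, \textit{The
Kalman--Yakubovich--Popov inequality for discrete time systems of
infinite dimension}, J. Operator Theory 55 (2006), 393--438.

\bibitem{AKP3} D.Z.~Arov, M.A.~Kaashoek and D.R.~Pik,
\textit{Generalized solutions of Riccati equalities and inequalities},
arXiv:1609.00059.

\bibitem{AN} D.Z.~Arov and M.A.~Nudelman, \textit{A criterion for the
unitary similarity of minimal passive scattering systems with a given
transfer function}, Ukrainian Math. J. 52 (2000), 161--172.

\bibitem{AS} D.Z.~Arov and O.J.~Staffans, \textit{State/signal linear
time-invariant systems theory: passive discrete time systems},
Internat. J. Robust Nonlinear Control 17 (2007), 497--548.

\bibitem{BB} J.S.~Baras and R.W.~Brockett, \textit{$H^2$-functions and
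infinite-dimensional realization theory}, SIAM J. Control 13 (1975),
221--241.

\bibitem{Dar} S.~Darlington, \textit{Synthesis of reactance 4-poles
which produce prescribed insertion loss characteristics}, J. Math. and
Phys. 18 (1939), 257--353.

\bibitem{Dew} P.~Dewilde, \textit{Roomy scattering matrix synthesis},
Technical report, University of California, Berkeley, 1971.

\bibitem{DH} R.G.~Douglas and J.W.~Helton, \textit{Inner dilations of
analytic matrix functions and Darlington synthesis}, Acta Sci. Math.
(Szeged) 34 (1973), 61--67.

\bibitem{Fuh} P.A.~Fuhrmann, \textit{Linear Systems and Operators in
Hilbert Space}, McGraw-Hill, New York, 1981.

\bibitem{Hel} J.W.~Helton, \textit{Discrete time systems, operator
models, and scattering theory}, J. Funct. Anal. 16 (1974), 15--38.

\bibitem{KA} F.~Kubo and T.~Ando, \textit{Means of positive linear
operators}, Math. Ann. 246 (1980), 205--224.

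\bibitem{Kur} S.T.~Kuroda, \textit{On a theorem of Weyl--von Neumann},
Proc. Japan Acad. 34 (1958), 11--15.

\bibitem{Mar} D.E.~Marshall, \textit{Blaschke products generate
$H^\infty$}, Bull. Amer. Math. Soc. 82 (1976), 494--496.

\bibitem{Mit} B.~Mitiagin, \textit{Linearization of holomorphic
operator functions I, II}, Integral Equations Operator Theory 1
(1978), 114--131, 226--249.

\bibitem{OW} R.J.~Ober and Y.~Wu, \textit{Asymptotic stability of
infinite-dimensional discrete-time balanced realizations}, SIAM J.
Control Optim. 31 (1993), 1321--1339.

\bibitem{Staf} O.J.~Staffans, \textit{Well-Posed Linear Systems},
Cambridge University Press, Cambridge, 2005.

\bibitem{SF} B.~Sz.-Nagy and C.~Foias, \textit{Harmonic Analysis of
Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

\bibitem{TU} K.~Takahashi and M.~Uchiyama, \textit{Every $C_{00}$
contraction with Hilbert--Schmidt defect operator is of class $C_0$},
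J. Operator Theory 10 (1983), 331--335.

\bibitem{Young} N.J.~Young, \textit{Balanced realizations in infinite
dimensions}, Oper. Theory Adv. Appl. 19 (1986), 449--471.

\end{thebibliography}
\end{document}
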